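\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem*{kneser}{Kneser's Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sm}{\setminus}

\begin{document}
\title{Restricted sumsets in arbitrary abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B75; Secondary 11P70, 20D60}

\begin{abstract}
For finite nonempty subsets $A,B,S$ of an abelian group $G$, let $C$ be the set of sums $a+b$ with $a\in A$, $b\in B$ and $a-b\notin S$. We prove that either $C=A+B$ or $|C|\ge |A|+|B|-5(L+2)|S|$, where $L$ is the number of solutions of $2x=0$ in $G$. This is best possible apart from the factor $5$. For $G$ without elements of order $2$ it gives a Kemperman--Scherk inequality with error $15|S|$; Pan and Sun had obtained errors linear in $|S|$ for groups that are elementary abelian or have cyclic torsion. The proof is combinatorial and applies to every restriction of bounded degree. When the torsion subgroup is cyclic, we replace $5(L+2)|S|$ by $4|S|$, which is sharp.
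\end{abstract}
\maketitle

\section{Introduction}

For finite nonempty subsets $A$ and $B$ of an abelian group $G$, let $\nu_{A,B}(c)$ count the pairs $(a,b)\in A\times B$ with $a+b=c$, and put
\[\mu(A,B)=\min_{c\in A+B}\nu_{A,B}(c).\]
The Kemperman--Scherk theorem (see \cite{L2}) is the inequality
\begin{equation}\label{KS}|A+B|\ge |A|+|B|-\mu(A,B).\end{equation}
We ask how much of it survives for the restricted sumset
\begin{equation}\label{C}C=\{a+b:\ a\in A,\ b\in B,\ a-b\notin S\},\end{equation}
where $S$ is a finite nonempty subset of $G$.

The case $S=\{0\}$, $G=\Z/p\Z$ is the Erd\H os--Heilbronn problem, solved in \cite{DH} and \cite{ANR}. Lev \cite{L2} conjectured that for $S=\{0\}$ and every $G$ one has $|C|\ge|A|+|B|-2-\mu(A,B)$. For general $S$ and $C\ne\emptyset$, Pan and Sun \cite[Theorem 1.3]{PS} proved that
\begin{equation}\label{PS}|C|\ge|A|+|B|-2|S|-\min_{c\in C}\nu_{A,B}(c)\end{equation}
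if the torsion subgroup of $G$ is cyclic. They obtained the same bound with $|S|$ in place of $2|S|$ if $G$ is torsion-free or elementary abelian. Their method, like that of Petrov \cite{Pe}, needs $G$ to embed in the additive or multiplicative group of a field.

Wang \cite{W} has recently proved Lev's conjecture for all abelian groups, which settles the case $|S|=1$. For larger $S$ in a general group, the estimates known to us either require $A$ and $B$ to be very large or have an error that grows with $A$ and $B$. Our first theorem gives an error depending only on the degrees of the restriction.

\begin{theorem}\label{T1}
Let $A$ and $B$ be finite nonempty subsets of an abelian group $G$, and let $R\subseteq A\times B$. Suppose that each $a\in A$ is the first entry of at most $\Delta_1$ pairs in $R$, each $b\in B$ is the second entry of at most $\Delta_2$ pairs in $R$, and each $c\in G$ is the sum of at most $\Delta_3$ pairs in $R$. Put
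\[C=\{a+b:\ (a,b)\in(A\times B)\sm R\}.\]
Then either $C=A+B$ or
\[|C|\ge|A|+|B|-5(\Delta_1+\Delta_2+\Delta_3).\]
\end{theorem}

\begin{remark}
Consider $l$ restrictions $m_ia-n_ib\ne d_i$, as in \cite[Theorem 1.2]{PS}, where the torsion is cyclic and the error is $\sum_i(m_i+n_i)$. Theorem \ref{T1} gives the error $15l$ in any abelian group on which multiplication by each of $m_i$, $n_i$ and $m_i+n_i$ is injective.
\end{remark}

\begin{theorem}\label{T2}
Let $A,B,S$ be finite nonempty subsets of the multiplicative group of a field, and let $C=\{xy:\ x\in A,\ y\in B,\ x/y\notin S\}$. If $t=|A|+|B|-|C|$ exceeds $4|S|$, then every element of $AB$ has at least $t$ representations $xy$ with $x\in A$ and $y\in B$.
\end{theorem}

These two theorems have the following consequence for the set \eqref{C}.

\begin{theorem}\label{T3}
Let $A,B,S$ be finite nonempty subsets of an abelian group $G$, and define $C$ by \eqref{C}. Let $L=\max_{g\in G}|\{a\in A: 2a=g\}|$, so that $L\le|\{x\in G:2x=0\}|$.

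{\rm (i)} We have
\[|C|\ge|A|+|B|-\max\{5(L+2)|S|,\ \mu(A,B)\}.\]

{\rm (ii)} If the torsion subgroup of $G$ is cyclic, then
\[|C|\ge|A|+|B|-\max\{4|S|,\ \mu(A,B)\}.\]

If $C\ne A+B$, then $\mu(A,B)$ may be omitted from both maxima.
\end{theorem}

\begin{proof}
Let $R$ consist of the pairs with $a-b\in S$. If such a pair has sum $c$, then $2a\in c+S$. So Theorem \ref{T1} applies with $\Delta_1=\Delta_2=|S|$ and $\Delta_3=L|S|$. Together with \eqref{KS}, this proves the assertions about (i).

In (ii), the group generated by $A\cup B\cup S$ has the form $\Z^r\oplus\Z/m\Z$. It therefore embeds in $\mathbb C^\times$, and Theorem \ref{T2} applies. If $C\ne A+B$, then $\mu(A,B)\le L|S|\le2|S|$.
\end{proof}

\begin{remark}\label{ex}
Let $H$ be a finite abelian group and $m\ge1$. In $G=\Z\oplus H$ take
\[A=B=\{0,\dots,m\}\times H,\qquad S=\{0\}\times 2H,\]
where $2H=\{2h:h\in H\}$. Then $C=(A+B)\sm(\{0,2m\}\times2H)$ and $\mu(A,B)=|H|=L|S|$. Hence
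\[|C|=|A|+|B|-(L+2)|S|=|A|+|B|-2|S|-\mu(A,B).\]
So the factor $5$ in Theorems \ref{T1} and \ref{T3}(i) cannot be replaced by a number less than $1$. Cyclic groups $H$ of even order give equality in Theorem \ref{T3}(ii) for every value of $|S|$.
\end{remark}

The minimum in Theorem \ref{T3} runs over all of $A+B$, as in Lev's conjecture, and not only over $C$ as in \eqref{PS}. On the other hand, our coefficients of $|S|$ are larger than those in \cite{PS} and \cite{W}. We expect the following common extension of \eqref{PS} and Wang's theorem, which would be sharp by Remark \ref{ex}.

\begin{conjecture}
In every abelian group, the set \eqref{C} satisfies $|C|\ge|A|+|B|-2|S|-\mu(A,B)$.
\end{conjecture}

We do not prove this in full. Theorem \ref{T3} gives it when $\mu(A,B)\ge(5L+8)|S|$, and for cyclic torsion when $\mu(A,B)\ge2|S|$. In groups without elements of order $2$, it gives the inequality in all cases with $15$ in place of $2$.

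\begin{remark}
In Theorem \ref{T1} one cannot replace $\Delta_3$ by $\mu(A,B)$. Let $A=B\subseteq(\Z/3\Z)^k$ consist of $0$ and the vectors whose first nonzero coordinate is $1$. Let $R$ consist of the pairs whose sum is the negative of a standard basis vector. Then $\Delta_1=\Delta_2=\mu(A,B)=1$, while $|C|\le|A|+|B|-k-1$.
\end{remark}

We mention some other related results. For restrictions of bounded degree in general groups, Lev \cite[Theorem 4]{L1} has an error of order $\min\{|A|,|B|\}$. Pollard-type arguments give errors of order $\sqrt{\min\{|A|,|B|\}}$ in the setting of \cite[Section 3]{GW}. Ouyang \cite{Ou} obtained bounded errors, with no hypothesis on $\Delta_3$, in $\Z$, and in $\Z/p\Z$ when $p$ is large and $|A|+|B|\le(1-\varepsilon)p$. The set \eqref{C} with $|A|+|B|>|G|$ is studied in \cite{HLP}.

Section 2 contains four lemmas, and Theorems \ref{T1} and \ref{T2} are proved in Section 3. The idea behind Theorem \ref{T1} is that a small restricted sumset is nearly invariant under many translations, whereas the missing sums obstruct such invariance.

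\section{Some preparations}

The only result we quote is the following (see \cite[Chapter 4]{N}).

\begin{kneser}
Let $X$ and $Y$ be finite nonempty subsets of an abelian group, and let $K=\{g:X+Y+g=X+Y\}$ be the stabilizer of $X+Y$. Then $|X+Y|\ge|X+K|+|Y+K|-|K|$.
\end{kneser}

In this section $G$ is finite. Let $T=(X,Y,D)$ be a triple of subsets of $G$. A \emph{solution} of $T$ is an element $(x,y,d)\in X\times Y\times D$ with $x+y+d=0$, and $T$ is \emph{free} if it has none. For $x\in X$, the \emph{degree} $\deg x$ is the number of solutions with first entry $x$. Degrees in $Y$ and $D$ are defined likewise. For a positive integer $\Delta$, we call $T$ \emph{$\Delta$-bounded} if all degrees are at most $\Delta$. Put
\[e(T)=|X|+|Y|+|D|-|G|,\qquad w(T)=\max_{x\in X}\deg x+\max_{y\in Y}\deg y+\max_{d\in D}\deg d.\]
We call $e(T)$ the \emph{excess} of $T$. These notions are symmetric in the three sets.

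Write $C=G\sm(-D)$. For $x\in X$ we have
\begin{equation}\label{gap}|C\sm(Y+x)|=|X|-e(T)+\deg x,\end{equation}
and in particular
\begin{equation}\label{triv}e(T)\le|X|+\deg x.\end{equation}

The first lemma extends a bound of Olson \cite{Ol}, which is the free case.

\begin{lemma}\label{L1}
Let $T=(X,Y,D)$ be a $\Delta$-bounded triple of nonempty sets. If $T$ has a solution, or if $X-X$ generates $G$, then $e(T)\le|X|/2+2\Delta$.
\end{lemma}

\begin{proof}
Put $k=|X|$ and $\rho=|C|-|Y|=k-e(T)$. If $T$ is free, then $X+Y\subseteq C\ne G$, so the stabilizer $K$ of $X+Y$ is proper. Thus $X$ meets at least two cosets of $K$, and Kneser's theorem gives $\rho\ge|X+K|-|K|\ge k/2$.

Now let $(x_0,y_0,d_0)$ be a solution. By \eqref{triv} we may assume that $k>\Delta$. Each of the sets
\[X_1=\{x\in X:x+y_0\in C\},\qquad X_2=\{x\in X:x_0+y_0-x\notin Y\}\]
has at least $k-\Delta$ elements. For $(x_1,x_2)\in X_1\times X_2$ put $y=y_0+x_1-x_2$. One of the following holds.

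(a) $y\notin Y$. Then $x_1+y_0\in C\sm(Y+x_2)$. By \eqref{gap}, each $x_2$ allows at most $\rho+\Delta$ values of $x_1$.

(b) $y\in Y$ and $x_0+y\notin C$. Each $x_1$ allows at most $\deg x_0\le\Delta$ values of $x_2$.

(c) $x_0+y\in C$. Then $x_0+y\in C\sm(Y+x_1)$, because $x_2\in X_2$. Each $x_1$ allows at most $\rho+\Delta$ values of $x_2$.

Hence $|X_1||X_2|\le(\rho+\Delta)|X_2|+(\rho+2\Delta)|X_1|$. As $\rho+\Delta\ge0$, this gives $k-\Delta\le2\rho+3\Delta$, which is the assertion.
\end{proof}

For $\emptyset\ne D\subsetneq G$, let $\delta(D)$ be the largest excess of a free triple $(X,Y,D)$ with $X$ and $Y$ nonempty. If $K$ is a subgroup with $D+K\ne G$, then $(K,G\sm(K-D),D)$ is such a triple. Therefore
\begin{equation}\label{delta}|K|-|(D+K)\sm D|\le\delta(D).\end{equation}
By Kneser's theorem, equality holds when $K$ is the stabilizer of $X+Y$ for a triple attaining $\delta(D)$.

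Call $T$ \emph{reducible} if some proper subgroup of $G$ contains a triple $T_0$ that has a solution and satisfies $w(T_0)\le w(T)$ and $e(T_0)\ge e(T)$. Here $e(T_0)$ is computed in the subgroup.

\begin{lemma}\label{L2}
Let $T=(X,Y,D)$ be a $\Delta$-bounded triple of nonempty sets with $e(T)>4\Delta$. Suppose that $X$ lies in a coset of a subgroup $K$ with $D+K\ne G$. Then $e(T)\le\delta(D)$. If $T$ has a solution, then $T$ is reducible.
\end{lemma}

\begin{proof}
Translating $X$ and $Y$ in opposite directions and shrinking $K$, we may assume that $0\in X$ and that $X$ generates $K$. We have $|X|>4\Delta$, by Lemma \ref{L1} if $T$ has a solution and by \eqref{triv} otherwise.

For a coset $W$ of $K$ put $Y_W=Y\cap W$, $D_W=D\cap(-W)$ and $e_W=|Y_W|+|D_W|-|K|$. Then
\[e(T)=|X|+\sum_We_W.\]
Call $W$ \emph{mixed} if $Y_W$ and $D_W$ are both nonempty. If $W$ is not mixed, then $e_W\le0$. If $W=g+K$ is mixed, then $T_W=(X,Y_W-g,D_W+g)$ is a $\Delta$-bounded triple in $K$ of excess $|X|+e_W$, and Lemma \ref{L1} gives $e_W\le2\Delta-|X|/2<0$. Thus $e(T)\le e(T_W)$ for every mixed $W$. This proves the last assertion.

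Two mixed cosets would force $e(T)\le4\Delta$, so there is at most one. Let $q=|Y_W|$ if $W$ is mixed, and $q=0$ if no coset is mixed. Suppose that $|X|+q>|K|$. Then $T_W$ has a solution and $|D_W|<e(T_W)$. Lemma \ref{L1}, with $D_W$ in the role of $X$, gives $e(T_W)<4\Delta$, a contradiction. So $|X|+q\le|K|$, and by \eqref{delta}
\[e(T)\le|X|+q-|(D+K)\sm D|\le\delta(D).\qedhere\]
\end{proof}

The next proof adapts the purification of free triples used by Boothby, DeVos and Montejano \cite{BDM}.

\begin{lemma}\label{L3}
Let $T=(A,B,D)$ be a $\Delta$-bounded triple with a solution, where $D\ne G$. If $e(T)>4\Delta$ and $\delta(D)\ge4\Delta$, then $T$ is reducible.
\end{lemma}

\begin{proof}
Write $\delta=\delta(D)$, choose $K$ with equality in \eqref{delta}, and put $E=G\sm(K-D)$. Then $|E|\ge|K|$, and every coset of $K$ that meets $D$ contains at least $\delta>\Delta$ elements of $D$.

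Let $U=(X,Y,D)$ be $\Delta$-bounded with $|X|\le|Y|$, and let $x\in X$. Define
\begin{align*}
U'&=(X\cap(x+K),\ Y\cup(E-x),\ D),\\
U''&=(X\cup(x+K),\ Y\cap(E-x),\ D).
\end{align*}
The triple $(x+K,E-x,D)$ is free and has excess $\delta$. Hence every solution of $U'$ or $U''$ is a solution of $U$, and
\begin{equation}\label{uncross}e(U')+e(U'')=e(U)+\delta.\end{equation}
Lemma \ref{L2} shows that $e(U')\le\delta$. If $Y\cap(E-x)=\emptyset$, then \eqref{triv} applied to $U'$ gives
\begin{equation}\label{empty}e(U'')\le|X|+|K|+|D|-|G|\le|Y|+|E|+|D|-|G|\le\Delta\le\delta.\end{equation}

We claim that $e(U)\le\delta$ for every $\Delta$-bounded $U=(X,Y,D)$ with $X$ and $Y$ nonempty. We use induction on the number of cosets of $K$ that $X$ meets without containing, plus the same number for $Y$. By symmetry assume that $|X|\le|Y|$. If $X+K=X$, a solution $(x,y,d)$ would give $\deg y\ge|D\cap(d+K)|>\Delta$. So $U$ is free and $e(U)\le\delta$. Otherwise choose $x\in X$ with $x+K\not\subseteq X$. Then $e(U'')\le\delta$, by \eqref{empty} or by induction, and \eqref{uncross} proves the claim.

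Finally take $U=T$, where we may assume that $|A|\le|B|$, and let $x\in A$ have positive degree. By the claim or by \eqref{empty} we have $e(U'')\le\delta$, so $e(U')\ge e(T)$. Since $U'$ has a solution, it is reducible by Lemma \ref{L2}. As $w(U')\le w(T)$, so is $T$.
\end{proof}

For $X\subseteq G$ and $g\in G$ put $\partial_gX=|X\sm(X+g)|$. This number is unchanged if $g$ is replaced by $-g$, or $X$ by $-X$ or $G\sm X$. Our key lemma finds many $g$ for which $\partial_gD$ is small. It applies Dyson's transform (see \cite{N}) to a pair that is extremal, in the manner of Hamidoune's atoms \cite{H}, for a functional suggested by Pollard's theorem \cite{Po}. A related use of such transforms, to make one summand small, appears in \cite{T}.

\begin{lemma}\label{L4}
Let $T=(A,B,D)$ have $N\ge1$ solutions, where $D\ne G$ and every element of $D$ has degree at most $\Delta$. Let $r$ be an integer with $2\Delta\le r\le\min\{|A|,|B|\}$, let $\tau>0$, and suppose that
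\[f:=e(T)-N/\tau>\max\{r,\ \delta(D)+\Delta\}.\]
Then there is a set $X\subseteq G$ of size $k\ge r$ for which $M=k^{-2}\sum_{x,x'\in X}\partial_{x-x'}D$ satisfies one of the following:

{\rm (i)} $k\le2\tau$ and $M\le k-e(T)+2N/k$;

{\rm (ii)} $k>2\tau$ and $M\le3r+2\tau-2f$.
\end{lemma}

\begin{proof}
Consider the triples $(X,Y,D)$ with $|X|,|Y|\ge r$ in which no element of $D$ has larger degree than it has in $T$. For such a triple let $e$ be the excess and $N'\le N$ the number of solutions. Choose one that maximizes $F=e-N'/\tau$ and, subject to this, minimizes $k=|X|$. Then $F\ge f$ and $k\le|Y|$. From now on degrees refer to this triple.

If $y+x$ and $y+x'$ both lie in $C$, then $y+x+x'\in(C+x)\cap(C+x')$. Hence
\[\partial_{x-x'}D=\partial_{x-x'}C\le|C|-|Y|+\deg x+\deg x'\qquad(x,x'\in X).\]
Since $|C|-|Y|=k-e$, averaging gives
\[M\le k-F+N'(2/k-1/\tau).\]
If $k\le2\tau$, this implies (i). So let $k>2\tau$. Then $0\le M\le k-F$, and in particular $k>r$. Thus (ii) holds unless
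\begin{equation}\label{big}k>3r+2\tau-F.\end{equation}
We assume \eqref{big} and show that $\delta(D)\ge e-\Delta$. Since $e\ge f$, this is a contradiction.

The extremal choice has two consequences. First, $\deg y\le\tau$ for all $y\in Y$, since otherwise deleting $y$ would increase $F$. Second, the function $\phi(g)=|(X+g)\cap Y|$ satisfies
\begin{equation}\label{jump}\phi(g)<r\quad\text{or}\quad\phi(g)=k\qquad(g\in G).\end{equation}
Indeed, put $X'=X\cap(Y-g)$ and $Y'=Y\cup(X+g)$, so that $|X'|+|Y'|=|X|+|Y|$. Send $(x,y)\in X'\times Y'$ to itself if $y\in Y$, and to $(y-g,x+g)$ otherwise. This is a sum-preserving injection into $X\times Y$. So if $r\le\phi(g)<k$, then $(X',Y',D)$ contradicts our choice.

Let $x_0\in X$ have least degree, so that $\deg x_0\le N'/k\le N'/\tau$. Put
\[Z=\{g:X+g\subseteq Y\},\qquad P=Y\sm(Z+x_0),\qquad Q=C\sm(Y+x_0).\]
By \eqref{gap}, $|Q|\le k-F$. Let $y\in P$. By \eqref{jump}, fewer than $r$ elements of $X+y$ lie in $Y+x_0$, and at most $\tau$ lie outside $C$. So more than $k-r-\tau$ of them lie in $Q$. With \eqref{big} we obtain
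\begin{equation}\label{over}|(X+y)\cap(X+y')|>2(k-r-\tau)-(k-F)>r\qquad(y,y'\in P).\end{equation}
The set $Z$ is nonempty. Otherwise $P=Y$, and \eqref{over} and \eqref{jump} would give
\[r|Y|^2<\sum_{y,y'\in Y}|(X+y)\cap(X+y')|=\sum_g\phi(g)^2\le r\sum_g\phi(g)=rk|Y|,\]
contrary to $k\le|Y|$.

Let $K$ be the stabilizer of $Z$. For $z\in Z$ and $y,y'\in P$, \eqref{over} shows that $\phi(z+y-y')>r$, so $z+y-y'\in Z$. Thus $P$ lies in one coset of $K$. By the definition of $Z$, the stabilizer of $Z+X$ is also $K$. Kneser's theorem now yields
\[|Z|+|X+K|-|K|\le|Z+X|\le|Y|\le|Z|+|K|.\]
Hence $X$ meets at most two cosets of $K$.

Suppose that $X$ meets two cosets. Then $Y=Z+X$, so $Y+K=Y$, and every solution $(x,y,d)$ satisfies $|X\cap(x+K)|\le\deg d\le\Delta$. As $k>2\Delta$, at most one of the two parts of $X$ is this small. Deleting that part, if there is one, leaves a free triple. So $\delta(D)\ge e-\Delta$.

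Suppose that $X\subseteq x_0+K$. Every element of $Z+2x_0$ has $k>\Delta$ representations in $X+(Z+x_0)$, and hence lies in $C$. So $(x_0+K,Z+x_0,D)$ is free, with excess $e+|K|-k-|P|$. If $k+|P|-|K|\le\Delta$, we are done. Otherwise every element of the coset $x_0+P+K$ has more than $\Delta$ representations in $X+P$, and hence lies in $C$. Then $(X,Y,D)$ is itself free, and $\delta(D)\ge e$.
\end{proof}

\section{Proofs of Theorems 1.1--1.2}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $G$ is finitely generated, and then pass to a finite quotient into which $A$, $B$ and $A+B$ inject. If $C\ne A+B$, the triple $(A,B,G\sm(-C))$ has a solution, all its solutions come from $R$, and its excess is $|A|+|B|-|C|$. So it suffices to show that
\begin{equation}\label{goal}e(T)\le5w(T)\end{equation}
for every triple $T$ with a solution in a finite abelian group.

Let $G$ be a group of least order in which \eqref{goal} fails. Among all triples in $G$ with a solution, choose $T=(A,B,D)$ to maximize $\kappa=e(T)/w(T)$. Then $\kappa>5$, and $T$ is not reducible. Let $\alpha,\beta,\gamma$ be the largest degrees in $A,B,D$ respectively. After permuting the sets, we may assume that $\alpha\le\gamma\le\beta$. Let $N$ be the number of solutions, and put
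\[\sigma=\alpha+\gamma,\qquad t=e(T)=\kappa(\sigma+\beta),\qquad r=2\sigma+\beta,\qquad\tau=\frac N{2\sigma}.\]

By \eqref{triv}, $|A|,|B|\ge t-\beta>r$. In particular $D\ne G$, since otherwise $\alpha=|B|$. Lemma \ref{L3} with $\Delta=\beta$ gives $\delta(D)<4\beta$. Therefore
\[f=t-N/\tau=t-2\sigma>3\sigma+5\beta>\max\{r,\ \delta(D)+\gamma\}.\]
So Lemma \ref{L4} applies with $\Delta=\gamma$. Let $X$, $k$ and $M$ be as in that lemma.

For $g\in G$, let $N_g$ count the solutions $(a,b,d)$ of $T$ for which $(a+g,b,d-g)$ is also a solution. We claim that
\begin{equation}\label{count}N\le\sigma\,\partial_gD+\kappa\alpha(\beta+\gamma)+N_g.\end{equation}
Consider the triple
\[T_g=(A\cup(A+g),\ B,\ D\cap(D-g)),\]
whose excess is $t+\partial_gA-\partial_gD$. If $T_g$ is free, every solution of $T$ has $d\notin D-g$. Then $N\le\gamma\,\partial_gD$, and \eqref{count} holds.

Suppose that $T_g$ has a solution. A solution $(a,b,d)$ of $T_g$ with $a\in A$ is a solution of $T$, and one with $a\notin A$ gives the solution $(a-g,b,d+g)$ of $T$. Hence $w(T_g)\le\alpha+2\beta+2\gamma$. The maximality of $\kappa$ now gives
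\[\partial_gA\le\partial_gD+\kappa(\beta+\gamma).\]
A solution of $T$ not counted by $N_g$ has $a+g\notin A$ or $d-g\notin D$. Thus $N\le\alpha\,\partial_gA+\gamma\,\partial_gD+N_g$, and \eqref{count} follows.

Average \eqref{count} over $g=x-x'$ with $x,x'\in X$. For a fixed $x'$, each solution of $T$ is counted by $N_{x-x'}$ for at most $\beta$ values of $x$. Also $\alpha(\beta+\gamma)\le\sigma(2\beta+\sigma)/4$. Hence
\begin{equation}\label{avg}N\le\sigma(M+\theta)+\frac{\beta N}k,\qquad\text{where }\theta=\frac{\kappa(2\beta+\sigma)}4\le\frac t2.\end{equation}

In case (i) of Lemma \ref{L4} we have $(k-r)(N-\sigma k)\ge0$, that is, $\sigma k+rN/k\le N+\sigma r$. So \eqref{avg} gives
\[N\le\sigma k+\frac{rN}k+\sigma(\theta-t)\le N+\sigma\Big(r-\frac t2\Big).\]
Thus $t\le2r=4\sigma+2\beta$, contrary to $\kappa>5$.

In case (ii) we have $N/k<\sigma$. As $2\sigma\tau=N$, \eqref{avg} gives
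\[N\le N+\sigma(3r-2f+\theta+\beta).\]
This says that $2t-\theta\le10\sigma+4\beta$, or
\[\kappa(7\sigma+6\beta)\le40\sigma+16\beta.\]
Since $\kappa>5$, we get $14\beta<5\sigma$. But $\sigma\le2\beta$. This contradiction proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $a=|A|$, $b=|B|$ and $s=|S|$. Fixing one factor shows that $|C|\ge\max\{a,b\}-s$. Hence $2|C|\ge|C|+t-2s$, and so $|C|>2s$.

We start from the sequences used by Wang \cite[Section 2]{W} for $s=1$. Put
\[u_x=x^{a-2}\prod_{x'\in A\sm\{x\}}(x-x')^{-1},\qquad v_y=\prod_{y'\in B\sm\{y\}}(y-y')^{-1},\]
and for $i,j\in\Z$ let $U_i=\sum_{x\in A}u_xx^i$ and $V_j=\sum_{y\in B}v_yy^j$. By Lagrange interpolation, $U_i=0$ for $2-a\le i\le0$ and $V_j=0$ for $0\le j\le b-2$. Consequently
\begin{equation}\label{zero}U_iV_j=0\quad\text{if }j-i\ge-1,\ i\ge2-a\text{ and }j\le b-2.\end{equation}

Let $P(z)=\prod_{\zeta\in S}(z-\zeta)=\sum_{l=0}^sp_lz^l$, and note that $p_0p_s\ne0$. Fix $m$ with $2s-1\le m\le t-3$. As a function of $i$,
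\begin{equation}\label{rec}\sum_{l=0}^sp_lU_{i+l}V_{i+m-l}=\sum_{x\in A,\,y\in B}u_xv_yP(x/y)\,y^m(xy)^i\end{equation}
is a linear combination of the sequences $(c^i)$ with $c\in C$. By \eqref{zero} it vanishes for $2-a\le i\le b-2-m$. These are $a+b-3-m\ge|C|$ consecutive values of $i$. By the Vandermonde determinant, \eqref{rec} vanishes for all $i\in\Z$.

Consider the strip of points $(i,j)\in\Z^2$ with $-1\le j-i\le t-3$. Call a point of the strip \emph{active} if $U_iV_j\ne0$, and call the points of the strip with $i+j=q$ the \emph{$q$th row}. As $t-1\ge4s$, every row has at least $2s$ points. The vanishing of \eqref{rec} is a linear relation, with coefficients $p_0,\dots,p_s$, among the values of $U_iV_j$ at any $s+1$ consecutive points of a row.

Suppose that the $q$th row has an active point. On one side of it the row has at least $s$ further points. Since $p_0p_s\ne0$, the row contains two active points $(i,j)$ and $(i+l,j-l)$ with $1\le l\le s$. Then $(i,j-l)$ and $(i+l,j)$ lie in the strip and are active. They belong to the rows $q-l$ and $q+l$. Repeating this argument, we find an active point in every block of $s$ consecutive rows.

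However, by \eqref{zero} the rows with $t+1-2a\le q\le2b-1-t$ have no active point, and there are $2|C|-1\ge s$ of them. So no point is active. Thus for $-1\le m\le t-3$ and all $i\in\Z$,
\[0=U_iV_{i+m}=\sum_{c\in AB}c^i\sum_{xy=c}u_xv_yy^m.\]
Hence for each $c\in AB$ the inner sum vanishes for $t-1$ consecutive values of $m$. Its coefficients $u_xv_y$ are nonzero and the elements $y$ occurring in it are distinct. By the Vandermonde determinant again, it has at least $t$ terms.
\end{proof}

\end{document}
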